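\documentclass{amsart}

\newcommand{\NN}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Kk}{\mathcal K}
\newcommand{\upto}[1]{\Lambda^{\le #1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Wandering vectors and uniqueness theorems]
{Wandering vectors and the uniqueness theorems for higher-rank graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the gauge-invariant and Cuntz-Krieger uniqueness
theorems of Raeburn, Sims and Yeend for row-finite higher-rank graphs with
sources. Both follow from one explicit formula, which recovers an element of
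the graph algebra from its image in any representation with enough wandering
vectors. We use neither a conditional expectation nor the structure of the
core.
\end{abstract}

\maketitle

\section{Introduction}

The theory of the higher-rank graph algebras of Kumjian and Pask \cite{KP}
rests on two uniqueness theorems. These say that a representation of
$C^*(\Lambda)$ which kills no vertex projection is faithful, provided that
either it respects the gauge action or $\Lambda$ is suitably aperiodic.
Raeburn, Sims and Yeend proved both for locally convex row-finite graphs,
which may have sources \cite[Theorems~4.1 and~4.3]{RSY}. Their method goes
back to \cite{C, CK, BPRS}. One shows that the elements $s_\lambda s_\mu^*$
span a dense subalgebra, averages over the gauge action to get a faithful
expectation onto the core, and shows that the core is AF. For the
Cuntz-Krieger theorem one then builds a compression which kills the terms of
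nonzero degree and preserves the norm of what is left. The later direct
proofs in \cite{RSY2, LS}, and the short one for graphs without sources in
\cite[\S6]{HRSW}, follow the same plan; the short proof of the
gauge-invariant theorem for correspondences in \cite{Kak} also analyses the
cores. Other approaches use a faithful family of states with a unique
extension property \cite{BNR}, or an amenable groupoid model \cite{KP, St}.

Here we prove both theorems without any of these steps. We call a vector $h$
wandering for a set of paths if its translates $T_\mu h$ along those paths are
orthonormal. Given enough such vectors for a representation $\pi$, and a
polynomial $a$ in the generators, we write down contractions $C$ and $D$ such
that
\[
C^*(\pi(a)\otimes 1)D=\theta a,
\]
where the scalar $\theta$ is as close to $1$ as we please. So $\pi$ is
isometric (Proposition~\ref{comparison}). Each uniqueness theorem then amounts
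to finding wandering vectors, and this takes one paragraph. Apart from the
definitions, we need only the elementary Lemma~\ref{basic}, which we prove.

The ingredients of our formula have been used before for other purposes. The
operators \eqref{kernel} are modelled on Popescu's Poisson kernel \cite{P},
which Skalski and Zacharias extended to higher-rank graphs to study dilations
\cite{SZ}. Passing to a long block of levels of the Fock space is F{\o}lner's
device, and appears in the completely positive approximations of
\cite[\S7]{WZ} and \cite{RST}. Wandering vectors are familiar from the theory
of free semigroup algebras \cite{DP}, and the use of an aperiodic path to
produce orthogonality is due to Cuntz \cite{C}. (A different treatment of the
Cuntz algebras is given in \cite{DV}; we have not been able to compare it with
ours.) What we believe to be new is the observation that such a kernel can
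take values in the given representation rather than in the Fock space, and
that it then proves the uniqueness theorems outright, with or without sources.

\section{Higher-rank graphs and their $C^*$-algebras}

We use the conventions of \cite{RSY}. A \emph{$k$-graph} is a countable
category $\Lambda$ with a functor $d:\Lambda\to\NN^k$ such that, whenever
$d(\lambda)=m+n$, there is exactly one factorisation $\lambda=\mu\nu$ with
$d(\mu)=m$ and $d(\nu)=n$. We write $\Lambda^m:=d^{-1}(m)$, identify the
vertices with $\Lambda^0$, and write $X(v):=X\cap r^{-1}(v)$ for a set $X$ of
paths. Throughout, $\Lambda$ is \emph{row-finite}: every $\Lambda^m(v)$ is
finite. For $m\in\NN^k$, let
\[
\upto{m}:=\{\lambda: d(\lambda)\le m,\text{ and }
\Lambda^{e_i}(s(\lambda))=\emptyset\text{ whenever }d(\lambda)+e_i\le m\}.
\]
This set contains $\Lambda^m$, and each $\upto{m}(v)$ is finite.

\begin{dfn}
Partial isometries $\{t_\lambda:\lambda\in\Lambda\}$ form a
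\emph{Cuntz-Krieger $\Lambda$-family} if
\begin{itemize}
\item[(1)] the $t_v$ for $v\in\Lambda^0$ are mutually orthogonal projections;
\item[(2)] $t_\lambda t_\mu=t_{\lambda\mu}$ when $s(\lambda)=r(\mu)$;
\item[(3)] $t_\lambda^*t_\lambda=t_{s(\lambda)}$ for all $\lambda$;
\item[(4)] $t_v=\sum_{\mu\in\upto{m}(v)}t_\mu t_\mu^*$ for all
$v\in\Lambda^0$ and $m\in\NN^k$.
\end{itemize}
\end{dfn}

By (1) and (2), $t_\lambda t_\mu=0$ unless $s(\lambda)=r(\mu)$, and
$t_\lambda t_\mu^*=0$ unless $s(\lambda)=s(\mu)$. The algebra $C^*(\Lambda)$
is generated by a universal family $\{s_\lambda\}$, and we write $\pi_t$ for
the homomorphism such that $\pi_t(s_\lambda)=t_\lambda$. We may always take
the $t_\lambda$ to be operators on a Hilbert space. The \emph{gauge action} of
$\TT^k$ on $C^*(\Lambda)$ is the strongly continuous action given by
$\gamma_z(s_\lambda)=z^{d(\lambda)}s_\lambda$.

We need three facts about $\upto{m}$ (compare \cite[Lemmas~3.6 and~3.7]{RSY}).

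\begin{lemma}\label{basic}
Let $\{t_\lambda\}$ be a Cuntz-Krieger $\Lambda$-family, $m\in\NN^k$ and
$\lambda\in\Lambda$.
\begin{itemize}
\item[(a)] If $r(\nu)=s(\lambda)$, then $\nu\in\upto{m}$ if and only if
$\lambda\nu\in\upto{m+d(\lambda)}$.
\item[(b)] If $\mu,\nu\in\upto{m}$ are distinct, then $t_\mu^*t_\nu=0$.
\item[(c)] If $\mu\in\upto{m+d(\lambda)}$, then $t_\lambda^*t_\mu=t_\nu$ when
$\mu=\lambda\nu$, and $t_\lambda^*t_\mu=0$ when $\mu$ has no such
factorisation.
\end{itemize}
\end{lemma}

\begin{proof}
Whether $\nu$ belongs to $\upto{m}$ depends only on $s(\nu)$ and $m-d(\nu)$.
Neither changes when we replace $\nu$ by $\lambda\nu$ and $m$ by
$m+d(\lambda)$, and this gives (a). Projections whose sum is a projection are
mutually orthogonal, so (b) follows from (1) and (4). The first case of (c)
follows from (2) and (3). In the second case, (4), (a) and (b) give
\[
t_\lambda^*t_\mu=t_{s(\lambda)}t_\lambda^*t_\mu
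=\sum_{\nu\in\upto{m}(s(\lambda))}t_\nu t_{\lambda\nu}^*t_\mu=0.\qedhere
\]
\end{proof}

\section{The uniqueness theorems}

\subsection{Wandering vectors}
The hypotheses of the two theorems enter only through the following property.

\begin{dfn}
A Cuntz-Krieger $\Lambda$-family $\{T_\lambda\}$ on a Hilbert space $\Hh$
\emph{wanders at $v\in\Lambda^0$} if, for every finite set $G$ of paths with
source $v$, there exists $h\in T_v\Hh$ such that
$(T_\mu h\mid T_\nu h)=\delta_{\mu,\nu}$ for all $\mu,\nu\in G$.
\end{dfn}

\begin{prop}\label{comparison}
Let $\{S_\lambda\}$ and $\{T_\lambda\}$ be Cuntz-Krieger $\Lambda$-families on
Hilbert spaces $\Kk$ and $\Hh$. Suppose that $\{T_\lambda\}$ wanders at every
vertex $v$ for which $S_v\neq0$. Then $\|\pi_S(a)\|\le\|\pi_T(a)\|$ for all
$a\in C^*(\Lambda)$. In particular, if $\{T_\lambda\}$ wanders at every
vertex, then $\pi_T$ is faithful.
\end{prop}

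To prove this, we make orthogonal copies of $\Kk$, indexed by a box in
$\NN^k$, which the $T_\lambda$ move about by translation. Below,
$\{\epsilon_p\}$ is the usual basis of $\ell^2(\NN^k)$, and $T\otimes1$ means
$T$ acting in the first factor of $\Hh\otimes\ell^2(\NN^k)\otimes\Kk$.

\begin{lemma}\label{intertwiners}
In the situation of Proposition~\ref{comparison}, let $V\subset\Lambda^0$ and
$B\subset\NN^k$ be finite, and put $P:=\sum_{v\in V}S_v$. There are bounded
operators $R_m:\Kk\to\Hh\otimes\ell^2(\NN^k)\otimes\Kk$ for $m\in B$ such that
\begin{equation}\label{orthogonal}
R_m^*R_n=\delta_{m,n}P,
\end{equation}
and such that, whenever $r(\lambda),s(\lambda)\in V$ and
$m,m+d(\lambda)\in B$,
\begin{equation}\label{shift}
(T_\lambda\otimes1)R_m=R_{m+d(\lambda)}S_\lambda
\quad\text{and}\quad
(T_\lambda^*\otimes1)R_{m+d(\lambda)}=R_mS_\lambda^*.
\end{equation}
\end{lemma}

\begin{proof}
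The sets $X_m:=\bigcup_{v\in V}\upto{m}(v)$ are finite. For each vertex $v$
with $S_v\neq0$, choose $h_v\in T_v\Hh$ whose translates along the paths in
$\bigcup_{m\in B}X_m$ with source $v$ are orthonormal. When $S_v=0$, take
$h_v=0$. Write $\xi_\mu:=T_\mu h_{s(\mu)}$, and define
\begin{equation}\label{kernel}
R_m\eta:=\sum_{\mu\in X_m}\xi_\mu\otimes\epsilon_{m-d(\mu)}\otimes
S_\mu^*\eta\quad\text{for $\eta\in\Kk$.}
\end{equation}
Then
\[
R_m^*R_n=\sum_{\mu\in X_m}\sum_{\nu\in X_n}(\xi_\nu\mid\xi_\mu)\,
(\epsilon_{n-d(\nu)}\mid\epsilon_{m-d(\mu)})\,S_\mu S_\nu^*.
\]
If $S_\mu S_\nu^*\neq0$, then $\mu$ and $\nu$ have a common source $v$ with
$S_v\neq0$, so the first inner product is $\delta_{\mu,\nu}$. When $\mu=\nu$,
the second is $\delta_{m,n}$. Thus
$R_m^*R_n=\delta_{m,n}\sum_{\mu\in X_m}S_\mu S_\mu^*$, and
\eqref{orthogonal} follows from relation~(4).

For \eqref{shift}, put $n:=m+d(\lambda)$ and $Y:=\upto{m}(s(\lambda))$. Since
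$s(\lambda)\in V$, we have $Y=X_m(s(\lambda))$. Since $r(\lambda)\in V$,
Lemma~\ref{basic}(a) and the factorisation property show that
$\nu\mapsto\lambda\nu$ is a bijection of $Y$ onto the set of paths in $X_n$
which begin with $\lambda$. Moreover, $n-d(\lambda\nu)=m-d(\nu)$. Hence
\begin{align*}
(T_\lambda\otimes1)R_m\eta
&=\sum_{\nu\in Y}\xi_{\lambda\nu}\otimes\epsilon_{m-d(\nu)}\otimes
S_\nu^*\eta=R_nS_\lambda\eta,\\
(T_\lambda^*\otimes1)R_n\eta
&=\sum_{\nu\in Y}\xi_\nu\otimes\epsilon_{m-d(\nu)}\otimes
S_{\lambda\nu}^*\eta=R_mS_\lambda^*\eta.
\end{align*}
Here the second equality in the first line is Lemma~\ref{basic}(c) for
$\{S_\lambda\}$, the first equality in the second line is
Lemma~\ref{basic}(c) for $\{T_\lambda\}$, and the other two come from
relations (1) and (2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{comparison}]
By continuity, we may suppose that $a$ is a linear combination of finitely
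many words in the letters $s_\lambda$ and $s_\lambda^*$. Let $V$ consist of
the ranges and sources of the paths $\lambda$ which occur. Choose $L\in\NN$ so
that, in each word, the degrees of these paths add up to at most
$(L,\dots,L)$. For $N\ge2L$, let
\[
B:=\{0,\dots,N\}^k\quad\text{and}\quad B':=\{L,\dots,N-L\}^k.
\]
Take $R_m$ as in Lemma~\ref{intertwiners}, and put $R:=\sum_{m\in B}R_m$ and
$R':=\sum_{m\in B'}R_m$. By \eqref{orthogonal}, we have $R^*R_n=P$ for all
$n\in B$, $\|R\|^2\le|B|$ and $\|R'\|^2\le|B'|$.

Let $w$ be one of the words, and let $m\in B'$. We apply \eqref{shift} to the
letters of $w$ in turn, starting from the right. By the choice of $L$ the
subscript never leaves $B$, so $(\pi_T(w)\otimes1)R_m=R_n\pi_S(w)$ for some
$n\in B$. Therefore
\[
R^*(\pi_T(w)\otimes1)R_m=P\pi_S(w)=\pi_S(w).
\]
Summing over $m\in B'$ and taking linear combinations gives
\begin{equation}\label{formula}
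R^*(\pi_T(a)\otimes1)R'=|B'|\,\pi_S(a).
\end{equation}
Thus
\[
\|\pi_S(a)\|\le\Big(\frac{|B|}{|B'|}\Big)^{1/2}\|\pi_T(a)\|
=\Big(\frac{N+1}{N+1-2L}\Big)^{k/2}\|\pi_T(a)\|,
\]
and we let $N\to\infty$. For the last assertion, take $\pi_S$ to be a faithful
representation of $C^*(\Lambda)$.
\end{proof}

\begin{rmk}
The factor $\ell^2(\NN^k)$ is all that is needed to cope with sources. A path
$\mu$ may lie in $\upto{m}$ for many $m$, and the vector $\epsilon_{m-d(\mu)}$
keeps these occurrences orthogonal. When there are no sources it is always
$\epsilon_0$, and can be omitted.
\end{rmk}

\subsection{The gauge-invariant uniqueness theorem}
The next result is \cite[Theorem~4.1]{RSY}.

\begin{theorem}\label{giut}
Let $\Lambda$ be a row-finite $k$-graph, and let $\{t_\lambda\}$ be a
Cuntz-Krieger $\Lambda$-family with $t_v\neq0$ for all $v\in\Lambda^0$.
Suppose that $\TT^k$ has an action $\beta$ on $C^*(\{t_\lambda\})$ satisfying
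$\beta_z\circ\pi_t=\pi_t\circ\gamma_z$ for all $z$. Then $\pi_t$ is faithful.
\end{theorem}

We find wandering vectors by the standard device of twisting with the gauge
action.

\begin{lemma}\label{twist}
Let $\{t_\lambda\}$ be a Cuntz-Krieger $\Lambda$-family on $\Hh$ such that
$\ker\pi_t$ is gauge-invariant. Then there is a Cuntz-Krieger $\Lambda$-family
$\{T_\lambda\}$ which satisfies $\ker\pi_t\subset\ker\pi_T$ and wanders at
every $v$ with $t_v\neq0$.
\end{lemma}

\begin{proof}
Represent $C^*(\Lambda)$ on $L^2(\TT^k,\Hh)$ by
$(\rho(a)f)(z):=\pi_t(\gamma_z(a))f(z)$, and let $T_\lambda:=\rho(s_\lambda)$.
Then $\pi_T=\rho$, which vanishes on $\ker\pi_t$ by invariance. Suppose that
$t_v\neq0$, and let $f$ be a constant function whose value is a unit vector
$h\in t_v\Hh$. Then $T_vf=f$, and for paths $\mu,\nu$ with source $v$ we have
\[
(T_\mu f\mid T_\nu f)
=(t_\mu h\mid t_\nu h)\int_{\TT^k}z^{d(\mu)-d(\nu)}\,dz.
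\]
The integral vanishes unless $d(\mu)=d(\nu)$, and in that case
$(t_\mu h\mid t_\nu h)=\delta_{\mu,\nu}$ by Lemma~\ref{basic}(b) and
relation~(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{giut}]
The existence of $\beta$ makes $\ker\pi_t$ gauge-invariant. The family of
Lemma~\ref{twist} wanders at every vertex, so Proposition~\ref{comparison}
gives $\ker\pi_t\subset\ker\pi_T=\{0\}$.
\end{proof}

\subsection{The Cuntz-Krieger uniqueness theorem}
We first recall the boundary paths of \cite[Definition~3.14]{RSY}. For
$m\in(\NN\cup\{\infty\})^k$, the $k$-graph $\Omega_{k,m}$ has one path $(p,q)$,
with range $p$, source $q$ and degree $q-p$, for each pair $p\le q\le m$ in
$\NN^k$. For a degree-preserving functor $x:\Omega_{k,m}\to\Lambda$, we write
$d(x):=m$ and $r(x):=x(0)$. It is a \emph{boundary path} if
$\Lambda^{e_i}(x(p))=\emptyset$ for every vertex $p$ with $p_i=m_i$. When
$s(\alpha)=r(x)$, the functor $\alpha x$ on $\Omega_{k,d(\alpha)+m}$ is
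determined by $(\alpha x)(0,d(\alpha)+p)=\alpha\,x(0,p)$. We can now state
\cite[Theorem~4.3]{RSY}.

\begin{theorem}\label{ckut}
Let $\Lambda$ be a row-finite $k$-graph which satisfies
\begin{itemize}
\item[(B)] every vertex $v$ is the range of a boundary path $x$ such that
$\alpha x\neq\beta x$ for all distinct paths $\alpha,\beta$ with source $v$.
\end{itemize}
If $\{t_\lambda\}$ is a Cuntz-Krieger $\Lambda$-family with $t_v\neq0$ for all
$v\in\Lambda^0$, then $\pi_t$ is faithful.
\end{theorem}

\begin{proof}
By Proposition~\ref{comparison}, it is enough to show that $\{t_\lambda\}$,
acting on $\Hh$ say, wanders at each vertex $v$. Take $x$ as in (B), and let
$G$ be a finite set of paths with source $v$.

For a degree-preserving functor $y:\Omega_{k,m}\to\Lambda$ and $n\in\NN^k$,
write $y[n]:=y(0,n\wedge m)$. These paths determine $y$, and $y[n]$ determines
$y[p]$ for $p\le n$. So (B) allows us to choose $n$, with $n\ge d(\alpha)$ for
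all $\alpha\in G$, such that the paths
\[
(\alpha x)[n]=\alpha\,x[n-d(\alpha)]\qquad(\alpha\in G)
\]
are distinct. We have $x[p]\in\upto{p}$ for every $p$: indeed, if
$d(x[p])+e_i\le p$, then $d(x[p])_i=d(x)_i$, and so
$\Lambda^{e_i}(s(x[p]))=\emptyset$. By Lemma~\ref{basic}(a), the paths
$(\alpha x)[n]$ therefore lie in $\upto{n}$, and by Lemma~\ref{basic}(b) the
operators $t_{(\alpha x)[n]}$ have mutually orthogonal ranges.

Since $t_{s(x[n])}\neq0$, there is a unit vector $h$ in the range of
$t_{x[n]}$. Then $h\in t_v\Hh$, so each $t_\alpha h$ is a unit vector. Since
$x[n]$ begins with $x[n-d(\alpha)]$, the vector $t_\alpha h$ lies in the range
of $t_{(\alpha x)[n]}$. Thus $\{t_\alpha h:\alpha\in G\}$ is orthonormal.
\end{proof}

\begin{rmk}
In \cite{RSY} both theorems are stated for locally convex graphs. We have
omitted that hypothesis because the proofs do not use it. This is no gain in
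generality, since it holds whenever there is a family with every $t_v$ nonzero
\cite[Remark~4.2]{RSY}.
\end{rmk}

\section{The ideal structure}

For $H\subset\Lambda^0$, let $I_H$ be the closed ideal generated by
$\{s_v:v\in H\}$. In \cite[Theorem~5.2(a)]{RSY}, the gauge-invariant ideals are
shown to be of this form by applying the uniqueness theorem to a quotient
graph. Because Proposition~\ref{comparison} allows vertex projections to
vanish, it gives this part of the classification directly.

\begin{cor}
Let $\Lambda$ be a row-finite $k$-graph, let $I$ be a closed gauge-invariant
ideal in $C^*(\Lambda)$, and let $H:=\{v:s_v\in I\}$. Then $I=I_H$.
\end{cor}

\begin{proof}
Certainly $I_H\subset I$. Choose representations $\pi_t$ and $\pi_S$ of
$C^*(\Lambda)$ with kernels $I$ and $I_H$, and apply Lemma~\ref{twist} to
$\{t_\lambda\}$ to get $\{T_\lambda\}$. If $S_v\neq0$, then $v\notin H$, so
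$t_v\neq0$ and $\{T_\lambda\}$ wanders at $v$. Proposition~\ref{comparison}
now gives $I\subset\ker\pi_T\subset\ker\pi_S=I_H$.
\end{proof}

\end{document}
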